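\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\dbar{\overline{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of the Kobayashi pseudo-distance]{Hyperbolicity, Galois conjugation and the zeros of the Kobayashi pseudo-distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kobayashi pseudo-distance, Kobayashi quotient, entire curves, conjugate varieties.}
\subjclass[2020]{Primary: 32Q45, 32F45; Secondary: 14J30, 32H30.}

\begin{abstract}
We construct a smooth projective threefold of general type, hyperbolic modulo a proper subvariety, in which the points at Kobayashi distance zero from a given point do not form an analytic set. It is defined over a number field, and the vanishing of the distance between two of its algebraic points is not preserved by Galois conjugation. More generally, every quotient of a projective manifold by a compact group of automorphisms occurs inside the Kobayashi quotient of a projective manifold. A second threefold shows that the zeros of the pseudo-distance are not generated by entire curves.
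\end{abstract}

\maketitle

\section{Introduction}
The Kobayashi pseudo-distance $d_Y$ of a complex space $Y$ is obtained by joining points by chains of holomorphic discs and minimizing the total Poincar\'e length \cite{kob}. Its zero set
$$R_Y:=\{(x,y)\in Y\times Y : d_Y(x,y)=0\}$$
is a closed equivalence relation. The metric space $Y/R_Y$ is the \emph{Kobayashi quotient} of $Y$. The space $Y$ is hyperbolic modulo a subset $W$ when all the classes of $R_Y$ with more than one point lie in $W$.

The Green-Griffiths-Lang conjecture predicts that a projective variety of general type is hyperbolic modulo a proper subvariety. Rousseau \cite{Rou}, strengthening a theorem of Nadel \cite{Nad}, proved this for compactified quotients of bounded symmetric domains of large level, the subvariety being the boundary; see also \cite{Bru}. Such statements locate the non-trivial classes of $R_Y$ but do not describe them. This article is about the classes themselves.

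According to Lang's conjectures \cite{Lang}, the hyperbolic properties of a projective variety should be algebraic. Recent work supports this view: a compact hyperbolic K\"ahler manifold has ample canonical bundle \cite{OAI}, and rational and elliptic curves are the only obstructions to the hyperbolicity of a surface of general type \cite{Surf}. Campana \cite{Cam} conjectures that the class of a general point is a fiber of an algebraic fibration, the core. For the Kobayashi quotient we refer to \cite{BKLV} and to \cite[Ch.~3]{kob}. These conjectures lead one to ask whether $R_Y$ is algebraic when $Y$ is a projective manifold, and whether it is compatible with conjugation of the equations of $Y$.

Both questions have a negative answer.

\begin{thm}\label{main}
There exist a smooth projective threefold $Y$ of general type, hyperbolic modulo a proper subvariety, an irreducible surface $V\subset Y$ and a surjective morphism $\pi:V\to\bP^1$, all defined over $\overline{\bQ}\subset\bC$, with the following properties.
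\begin{enumerate}
\item For $x,y\in V$ we have $d_Y(x,y)=0$ if and only if $|\pi(x)|=|\pi(y)|$.
\item For some $\tau\in\operatorname{Gal}(\overline{\bQ}/\bQ)$, the Kobayashi pseudo-distance of the conjugate threefold $Y^\tau$ vanishes identically on $V^\tau$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}
On a projective manifold, the classes of $R_Y$ need not be analytic subsets. In particular $R_Y$ need not be analytic, nor be the relation defined by the fibers of a holomorphic map. Moreover, two algebraic points may satisfy $d_Y(x,y)>0$ and $d_{Y^\tau}(x^\tau,y^\tau)=0$.
\end{corollary}

The closest earlier result known to us is due to Wu and Zhou \cite{WZ}. They show that dominability by $\bC^n$ is not invariant under conjugation, and that the Kobayashi-Eisenman pseudo-volume behaves non-algebraically in families. Their examples are blow-ups of abelian varieties, on which $d_Y$ is identically zero.

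In Theorem \ref{main}, the image of $V$ in the Kobayashi quotient is a real segment. This is a special case of a general construction.

\begin{thm}\label{real}
Let $P$ be a projective manifold of dimension $m\geq1$ and $G\subset\operatorname{Aut}(P)$ a compact subgroup. Let $\delta$ be the distance on $P/G$ induced by an invariant Hermitian metric. Then there exist a projective manifold $Y$ of general type and dimension $m+2$, hyperbolic modulo a proper subvariety, an irreducible divisor $V\subset Y$, a surjective morphism $\pi:V\to P$ and a constant $c>0$ such that, for all $x,y\in V$,
\begin{itemize}
\item $d_Y(x,y)\geq c\,\delta(G\pi(x),G\pi(y))$;
\item $d_Y(x,y)=0$ if $G\pi(x)=G\pi(y)$.
\end{itemize}
In particular, the image of $V$ in $Y/R_Y$ is homeomorphic to $P/G$.
\end{thm}

Products of elliptic curves give in this way real tori of any dimension, and toric manifolds give their moment polytopes.

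The idea is to glue two ruled varieties over a hyperbolic base so that chains of rational curves follow the orbits of a dense subgroup of $G$. We then place the union in the exceptional divisor of a singularity, in the manner of Koll\'ar \cite{Kol}. The vanishing of $d_Y$ along the orbits follows by continuity. The difficulty is the lower bound, because a disc of $Y$, unlike a disc of the divisor, can pass from one component to the other. We prove that a very large disc follows a single component along almost every horizontal and vertical line. This is enough to run the rescaling argument of Brody \cite{Bro} and Zalcman \cite{Zal}.

One may still hope to recover $R_Y$ from entire curves. Let $R_Y^{\mathrm{ent}}\subset R_Y$ be the smallest closed equivalence relation for which every entire curve lies in one class. For compact $Y$, Brody's theorem says that one of these relations is trivial if and only if the other is. There is no such criterion for individual pairs of points.

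\begin{thm}\label{ent}
There exist a smooth projective threefold $Y$, an irreducible surface $V\subset Y$ and a morphism from $V$ onto an elliptic curve such that $d_Y$ vanishes identically on $V$, while no two points of $V$ in different fibers are related by $R_Y^{\mathrm{ent}}$.
\end{thm}

All these phenomena take place in a proper subvariety covered by entire curves. They do not contradict the conjectures of Green-Griffiths-Lang and Campana. Nor do they settle the question, recalled in \cite{Rou}, of whether Brody hyperbolicity modulo $W$ implies Kobayashi hyperbolicity modulo $W$.

\section{Distance decreasing maps near an exceptional divisor}\label{sec2}
We first prove the estimate which bounds the pseudo-distance from below. We write $\Delta(R)$ for the disc of radius $R$ and $\Delta=\Delta(1)$. The letter $C$ denotes constants depending only on the following data.

\begin{enumerate}
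\item[(a)] $P$, $G$, $\delta$ as in Theorem \ref{real}, and a finite surjective morphism $q:B\to P$ from a hyperbolic projective manifold.
\item[(b)] Two irreducible subvarieties $S_1,S_2\subset\bP^e$ whose scheme-theoretic intersection $\Gamma$ is reduced, morphisms $p_i:S_i\to B$, and a locally constant map $\sigma:\Gamma\to G$ such that
$$q\circ p_2=\sigma\cdot(q\circ p_1)\quad\text{on }\Gamma.$$
We put $S:=S_1\cup S_2$, with its reduced structure.
\item[(c)] A projective manifold $M\subset\bP^r$ and a morphism $\mu:M\to\bP^e$ such that $\cI_S\cdot\cO_M=\cO_M(-D)$ for an effective divisor $D$, with canonical section $s$. Finally, a section $h\in H^0(M,\cO_M(2)\otimes\cO_M(D))$.
\end{enumerate}

By (b), the maps $q\circ p_i$ induce a continuous map $\Theta_0:S\to P/G$. Regard the points of $M$ as lines in $\bC^{r+1}$ and set
\begin{equation}\label{N}
N:=\{(x,g)\in M\times\bC^{r+1} : g\in x,\ \ h(x)(g\otimes g)=s(x)\}.
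\end{equation}
The subset $\{g=0\}$ of $N$ is the support of $D$. For $0<\eps<1$, let $N_\eps:=N\cap\{|g|<\eps\}$. On $N$ we have
\begin{equation}\label{small}
|s(x)|\leq C|g|^2,
\end{equation}
so $\mu(x)$ is as close to $S$ as we wish on $N_\eps$ when $\eps$ is small.

\begin{thm}\label{crit}
For $\eps$ small, $\Theta_0\circ\mu$ extends from $D$ to a continuous map $\Theta:N_\eps\to P/G$ such that
$$\delta\big(\Theta(f(a)),\Theta(f(b))\big)\leq C\,d_\Delta(a,b)$$
for every holomorphic map $f:\Delta\to N_\eps$ and all $a,b\in\Delta$.
\end{thm}

The proof has three steps. We start with the definition of $\Theta$.

Choose neighborhoods $\Omega_i$ of $S_i$ in $\bP^e$ so small that $\sigma$ extends to a locally constant map on $\Omega_1\cap\Omega_2$. Gluing $\Omega_1\times P$ to $\Omega_2\times P$ by $\sigma$ gives a flat bundle with fiber $P$ on $\Omega_1\cup\Omega_2$. The map $q\circ p_i$, read in the $i$-th trivialization, is a section over $S_i$. These two sections agree on $\Gamma$. By the exact sequence
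$$0\to\cO_S\to\cO_{S_1}\oplus\cO_{S_2}\to\cO_\Gamma\to0,$$
they define a holomorphic section over $S$.

Extend this section to holomorphic sections $\zeta_\alpha$ on finitely many open subsets of $\bP^e$ covering $S$, and take a subordinate partition of unity $(\chi_\alpha)$ near $S$. Let $\zeta$ be the Riemannian center of mass \cite{Kar} of the $\zeta_\alpha$ with weights $\chi_\alpha$. Since $G$ acts by isometries, $\zeta$ is a well-defined smooth section in a neighborhood of $S$. We let $\Theta(x,g)$ be the class of $\zeta(\mu(x))$ in $P/G$.

If $f=(x,g)$ is a holomorphic disc in $N_\eps$, the flat bundle is trivial along $\mu\circ x$. Thus $\zeta\circ\mu\circ x$ becomes a smooth map
$$\zeta_f:\Delta\to P,$$
well defined up to the action of $G$, which lifts $\Theta\circ f$. The first step shows that it is almost holomorphic, however large the derivative of $x$ may be.

\begin{proposition}\label{almost}
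Fix a finite covering of $P$ by open sets, each relatively compact in a holomorphic chart. For $\eps$ small and every holomorphic $f:\Delta\to N_\eps$, the coordinates of $\zeta_f$ in these open sets satisfy
$$|\dbar\zeta_f|+|\nabla\dbar\zeta_f|\leq C\quad\text{on }\overline{\Delta(1/2)}.$$
\end{proposition}

\begin{proof}
The center of mass is a smooth function of the points and the weights, and it is equal to the points when they coincide. In a chart of $P$, the differences $\zeta_\beta-\zeta_\alpha$ are holomorphic and vanish on $S$. Taylor's formula therefore gives, near any point of $S$,
$$\zeta=\zeta_\alpha+\sum_k\big(u_ka_k+v_k\overline{a}_k\big),$$
with $a_k\in\cI_S$ and $u_k,v_k$ smooth. Since $S$ and $G$ are compact, the bounds on these functions can be taken uniform over the points of $S$, the charts, and the trivializations.

Near a point of $D$, choose an index $l$ such that the affine coordinates $x_j=g_j/g_l$ are bounded, and put $t=g_l$. Each $a_k\circ\mu$ is divisible by $s$. By \eqref{N}, it is equal on $N$ to $t^2$ times a holomorphic function of $x$. So $\zeta_f$ is locally the sum of a holomorphic map and of
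\begin{equation}\label{rem}
t^2u(x)+\overline{t}^{\,2}v(x),
\end{equation}
with $u,v$ uniformly bounded in $C^2$. If $g\equiv0$ along $f$, this term vanishes. Otherwise, where $g\neq0$,
$$|x'|\leq C\frac{|g'|}{|t|},\qquad |x''|\leq C\left(\frac{|g''|}{|t|}+\frac{|g'|^2}{|t|^2}\right).$$
The derivatives of \eqref{rem} of order one and two are then bounded by $C(|g|\,|g'|+|g'|^2+|g|\,|g''|)$. By continuity this also holds at the zeros of $g$. As $|g|<1$, Cauchy's inequalities finish the proof.
\end{proof}

The second step controls the passage from one component of $S$ to the other.

\begin{proposition}\label{lines}
Let $f_n=(x_n,g_n):\Delta(R_n)\to N_\eps$ be holomorphic, with $R_n\to\infty$ and $g_n\to0$ locally uniformly. After passing to a subsequence, there is $i\in\{1,2\}$ such that
$$\operatorname{dist}(\mu\circ x_n,S_i)\longrightarrow0$$
locally uniformly on almost every horizontal line and on almost every vertical line of $\bC$.
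\end{proposition}

\begin{proof}
If $g_n\equiv0$, then $\mu\circ x_n$ takes its values in $S$, hence in one $S_i$. We may therefore assume that $g_n\not\equiv0$ for all $n$.

Choose forms $b_{i,k}$ of a common degree $d$ on $\bC^{r+1}$ which cut out $\mu^{-1}(S_i)$ in $M$. Put $\beta_i(g)=(\sum_k|b_{i,k}(g)|^2)^{1/2}$, normalized so that $\beta_i(g)\leq|g|^d$. The products $b_{1,k}b_{2,l}$ vanish on the support of $D$. By the Nullstellensatz and \eqref{small}, there is $\eta>0$ such that
\begin{equation}\label{loj}
\beta_1(g)\beta_2(g)\leq C|g|^{2d+\eta}\quad\text{on }N_\eps.
\end{equation}

Let $A_n:=-\sup_{|w|\leq1}\log|g_n(w)|$, so that $A_n\to+\infty$. The functions
$$v_n:=\frac{\log|g_n|}{A_n},\qquad v_{i,n}:=\frac{\log\beta_i(g_n)}{A_n}$$
are negative and subharmonic on $\Delta(R_n)$, where we allow $v_{i,n}\equiv-\infty$. We use the compactness theorem for subharmonic functions \cite[\S3.2]{Hor}. A negative subharmonic function on $\bC$ is constant. So, along a subsequence, each of the three sequences tends to a constant in $L^1_{\mathrm{loc}}$, or to $-\infty$ locally uniformly. By the normalization and Hartogs' lemma, $v_n\to-1$. If $c_i\in[-\infty,0]$ is the limit of $v_{i,n}$, then \eqref{loj} gives $c_1+c_2\leq-2d-\eta$. Fix $i$ with $c_i<-d$. By Hartogs' lemma again,
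\begin{equation}\label{har}
\limsup_n\ \sup_K v_{i,n}<-d
\end{equation}
for every compact set $K\subset\bC$.

The gradients of subharmonic functions which converge in $L^1_{\mathrm{loc}}$ also converge in $L^1_{\mathrm{loc}}$ \cite[Theorem 3.2.13]{Hor}. Thus $v_n\to-1$ in $W^{1,1}_{\mathrm{loc}}(\bC)$. By Fubini's theorem, a further subsequence converges to $-1$ in $W^{1,1}_{\mathrm{loc}}$, hence locally uniformly, on almost every horizontal and almost every vertical line. On these lines \eqref{har} gives
$$\frac{\beta_i(g_n)}{|g_n|^d}=\exp\big(A_n(v_{i,n}-d\,v_n)\big)\longrightarrow0$$
locally uniformly. The left-hand side is the value at $x_n$ of a continuous function on $M$ whose zero set is $\mu^{-1}(S_i)$.
\end{proof}

The third step is a Schwarz lemma for the maps $\zeta_f$. After composition with automorphisms of $\Delta$, it says that they are uniformly Lipschitz for the Poincar\'e metric. This proves Theorem \ref{crit}.

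\begin{proposition}\label{schwarz}
There is a constant $C$ such that $|d\zeta_f(0)|\leq C$ for every holomorphic map $f:\Delta\to N_\eps$.
\end{proposition}

\begin{proof}
Suppose that $|d\zeta_{f_n}(0)|\to\infty$. Let $a_n$ be a point at which $(\frac12-|a|)\,|d\zeta_{f_n}(a)|$ attains its maximum on $\overline{\Delta(1/2)}$. Put $\rho_n=|d\zeta_{f_n}(a_n)|^{-1}$ and $R_n=(\frac12-|a_n|)/(2\rho_n)$. Then $\rho_n\to0$ and $R_n\to\infty$. On $\Delta(R_n)$, define
$$(x_n,g_n)(w):=f_n(a_n+\rho_nw),\qquad Z_n(w):=\zeta_{f_n}(a_n+\rho_nw).$$
We have $|dZ_n|\leq2$ and $|dZ_n(0)|=1$. A subsequence of $(Z_n)$ converges locally uniformly to a map $Z:\bC\to P$. By Proposition \ref{almost}, $\dbar Z_n\to0$ in $C^1$ in local charts. By elliptic regularity the convergence of $Z_n$ holds in $C^1_{\mathrm{loc}}$. So $Z$ is holomorphic and $|dZ(0)|=1$.

The bounded maps $g_n$ converge, along a subsequence, to a constant. If this constant were not zero, $x_n=[g_n]$ would converge to a constant, and so would $Z_n$. Hence $g_n\to0$ and Proposition \ref{lines} applies, say with $i=1$. Call the lines that it provides \emph{good}.

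Since $B$ is a manifold, $p_1$ extends to a continuous map $\widetilde p_1$ from a neighborhood of $S_1$ to $B$. Fix a point $w_0$ on a good line. Let $K\ni w_0$ be a connected finite union of compact segments of good lines. For large $n$ we have $\mu(x_n(K))\subset\Omega_1$. Over $K$, the trivialization used to define $Z_n$ and the trivialization over $\Omega_1$ differ by a constant $\gamma_n\in G$. This constant can be read at $w_0$, so it does not depend on $K$. We may assume that $\gamma_n$ converges and, replacing $Z$ by a translate, that the limit is the identity. Since $\zeta=q\circ p_1$ on $S_1$ in the first trivialization, the continuous maps $b_n:=\widetilde p_1\circ\mu\circ x_n:K\to B$ satisfy
\begin{equation}\label{approx}
q\circ b_n\longrightarrow Z\quad\text{uniformly on }K.
\end{equation}

Consider the reduced analytic curve
$$\Sigma:=\{(w,b)\in\bC\times B : q(b)=Z(w)\}.$$
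It is finite over $\bC$, and it is an unramified covering outside a closed discrete set $\Lambda\subset\bC$. Let $R>0$. Take for $K$ a rectangular grid of good segments which avoids $\Lambda$, whose cells cover $\Delta(R)$, and which has at most one point of $\Lambda$ in each cell. The convergence \eqref{approx} holds on $K$, because $K$ can be joined to $w_0$ by good segments.

Over the compact set $K$, the sheets of $\Sigma$ are uniformly separated, and by \eqref{approx} the graph of $b_n$ approaches them uniformly. For large $n$, the sheet nearest to $b_n$ is a continuous section of $\Sigma$ over $K$. Each cell, with its point of $\Lambda$ removed, has a fundamental group generated by its boundary. So the section extends holomorphically to the punctured cells. It extends across the punctures because $\Sigma\to\bC$ is finite.

We have found, for every $R$, a holomorphic map $\widetilde Z_R:\Delta(R)\to B$ with $q\circ\widetilde Z_R=Z$. Its derivative at $0$ is bounded from below independently of $R$. This is impossible, since $B$ is compact and hyperbolic.
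\end{proof}

\section{Proof of Theorem \ref{real}}\label{sec3}
Let $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_k$ be automorphisms of $P$, and put $n=m+2$. We construct $Y$ from these data by algebraic operations. Compactness of the group will be used only at the end of the section.

Fix a curve $H$ of genus $2$. A projective variety which is finite over a power of $H$ contains no entire curve, so it is hyperbolic by Brody's theorem. Choose finite morphisms $P\to\bP^m$ and $H^m\to\bP^m$, and compose the second with a general automorphism of $\bP^m$. By Kleiman's transversality theorem, the fiber product is smooth of dimension $m$. Any component $B$ is hyperbolic, and $q:B\to P$ is finite and surjective.

\begin{proposition}\label{glue}
There are irreducible subvarieties $S_1,S_2$ of a projective space $\bP^e$ and morphisms $p_i:S_i\to B$ with the following properties.
\begin{enumerate}
\item $S_i$ is birational over $B$ to $B\times\bP^1$.
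\item The scheme $\Gamma=S_1\cap S_2$ is reduced of pure dimension $m$. It is a disjoint union $\Gamma_0\sqcup\dots\sqcup\Gamma_k$ of closed subsets, and $(p_1,p_2)$ maps $\Gamma_j$ onto
$$\Gamma_j':=\{(b_1,b_2)\in B\times B : q(b_2)=\sigma_j(q(b_1))\}.$$
\item $S=S_1\cup S_2$ lies in an irreducible variety $M_0\subset\bP^e$ of dimension $n$. Near a general point of any component of $\Gamma$, the variety $M_0$ is smooth and $S_1,S_2$ are smooth transversal divisors in it.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism $q$ is flat, so every component of $\Gamma_j'$ is finite and surjective over both factors. Give $\Gamma'=\bigsqcup_j\Gamma_j'$ its reduced structure. Its ring of rational functions is a finite \'etale $\bC(B)$-algebra in two ways. Choose a primitive element for each structure. A general $\bC$-linear combination $u$ of the two is primitive for both. Hence each of the maps $(b_i,u)$ sends $\Gamma'$ birationally onto a reduced divisor of $B\times\bP^1$.

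Embed $B$ in $\bP^a$ and let $A=\bP^a\times\bP^a\times\bP^1\times\bP^1$. Let $\Gamma_j\subset A$ be the closure of the image of $\Gamma_j'$ under $(b_1,b_2,u,j)$. These sets are disjoint. Let $\Gamma$ be their reduced union. On $\Gamma$, the coordinates $(b_2,j)$ are rational functions of $(b_1,u)$. Extend them to a rational map $B\times\bP^1\dashrightarrow\bP^a\times\bP^1$ which is regular at the generic points of the divisor above. The closure $T_1\subset A$ of its graph contains $\Gamma$, and is smooth at the generic points of $\Gamma$. Define $T_2$ by exchanging $b_1$ and $b_2$.

Choose a section $\theta$ of a vector bundle on $A$ whose zero scheme is $\Gamma$. Embed the total space of this bundle as a locally closed subvariety of some $\bP^e$. Let $S_1$ be the image of $T_1$ under the zero section, $S_2$ the image of $T_2$ under $\theta$, and $p_i=b_i$. Then (1) and (2) hold.

At a general point of $\Gamma$, the varieties $S_1$, $S_2$ and their scheme-theoretic intersection are smooth. In suitable local analytic coordinates, $S_1$ and $S_2$ are therefore two hyperplanes of an $n$-dimensional linear space. Pick one such point on each component of $\Gamma$. We can find $e-n$ hypersurfaces of large degree containing $S$ whose differentials are independent at these points. Their intersection is smooth of dimension $n$ at these points, hence also at the generic point of $S_1$. Its unique component containing $S_1$ is the required $M_0$.
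\end{proof}

We now define $Y$. Blow up $\cI_S\cdot\cO_{M_0}$ and resolve singularities. This gives $\mu:M\to M_0$, an isomorphism over the generic points of $\Gamma$, and a divisor $D$ as in (c). We identify $S_i$ and $\Gamma$, near their generic points, with their strict transforms in $D$. Embed $M\subset\bP^r$ so that $\cO_M(2)\otimes\cO_M(D)$ is very ample. Take a general section $h$ of this bundle, and define $N$ by \eqref{N}.

The projection $N\to\bC^{r+1}$ is proper. It contracts $D$ to the origin $o$ and is an embedding elsewhere. Let $X\subset\bP^{r+1}$ be the closure of its image, which has pure dimension $n$. The blow-up $\overline N$ of $X$ at $o$ is a compactification of $N$. Choose finite morphisms $\phi:X\to\bP^n$ and $\nu:H^n\to\bP^n$ with $\nu$ \'etale over $\phi(o)$, and choose $o'\in\nu^{-1}(\phi(o))$. In
$$N':=\overline N\times_{\bP^n}H^n,$$
the set $D\times\{o'\}$ has a neighborhood isomorphic to a neighborhood of $D$ in $N$. At a general point of $\Gamma$, it follows that $N'$ has the local form
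$$\{t^2=z_1z_2\}\times\bC^m,\qquad S_i=\{t=z_i=0\}.$$
This germ is irreducible, and is smooth at the general points of $S_1$ and $S_2$. So a single component of $N'$ contains both $S_1$ and $S_2$. Blow up $\Gamma$ in this component, and then resolve singularities without changing the smooth locus. The result is $Y$. Let $V_1,V_2\subset Y$ be the strict transforms of $S_1,S_2$. The fiber of $Y$ over a general point of $\Gamma$ is a conic which meets $V_1$ and $V_2$.

The natural morphism $\kappa:Y\to X\times H^n$ is birational onto its image $Y_0$, and $Y_0$ is finite and surjective over $H^n$. Hence $Y$ is of general type and $Y_0$ is hyperbolic. Since $d_Y\geq\kappa^*d_{Y_0}$, the manifold $Y$ is hyperbolic modulo a proper subvariety.

The fiber $F:=\kappa^{-1}(o,o')$ contains $V_1\cup V_2$ and has a natural morphism $\varpi:F\to S$. We set
$$V:=V_1,\qquad\pi:=q\circ p_1\circ\varpi:V\to P.$$

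\begin{proposition}\label{vanish}
The map $V\to Y/R_Y$ is equal to $\iota\circ\pi$ for a continuous map $\iota:P\to Y/R_Y$ which is invariant under $\sigma_1,\dots,\sigma_k$.
\end{proposition}

\begin{proof}
The variety $V_i$ is dominated over $B$ by a manifold obtained from $B\times\bP^1$ by blowing up smooth centers. Such a blow-up has projective spaces as fibers, and every map from $\bP^1$ lifts to it. So every fiber of $V_i\to B$ is connected by chains of rational curves, and lies in one class of $R_Y$. Thus $V_i\to Y/R_Y$ factors through a map $\iota_i:B\to Y/R_Y$. It is continuous because $d_Y$ is continuous and $V_i\to B$ is a closed surjection.

The conics show that $\iota_1\circ p_1=\iota_2\circ p_2$ at the general points of $\Gamma$, hence on all of $\Gamma$. That is, $\iota_1(b_1)=\iota_2(b_2)$ whenever $q(b_2)=\sigma_j(q(b_1))$. For $j=0$ this gives $\iota_1=\iota_2=\iota\circ q$, with $\iota$ continuous. For $j\geq1$ it gives $\iota\circ\sigma_j=\iota$.
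\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The group $G$ is a compact Lie group, so we can choose $\sigma_1,\dots,\sigma_k$ generating a dense subgroup. The map $\iota$ of Proposition \ref{vanish} is then $G$-invariant. This is the vanishing statement.

For the lower bound, observe that we have the data (a), (b), (c) of Section \ref{sec2}, with $\sigma=\sigma_j$ on $\Gamma_j$. Fix $\eps$ as in Theorem \ref{crit}. The distance $d_{Y_0}$ induces the topology of $Y_0$ \cite[Ch.~3]{kob}. Let $U_\rho\subset Y$ be the inverse image of the open $d_{Y_0}$-ball of radius $\rho$ around $(o,o')$. For small $\rho$, the map $Y\to\overline N$ sends $U_{2\rho}$ into $N_\eps$. We may then regard $\Theta$ as a map on $U_{2\rho}$. On $V$ it is given by $\Theta(x)=G\pi(x)$.

Let $x,y\in V$ be joined by a chain of discs $f_l:\Delta\to Y$, with marked points $a_l,b_l$, of total length $\ell<\rho$. Subdividing the geodesic segments, we may assume that $d_\Delta(a_l,b_l)\leq\rho/2$ for all $l$. Each $f_l(a_l)$ lies in $U_\rho$. So $f_l$ maps the Poincar\'e disc $\Delta_l$ of center $a_l$ and radius $\rho$ into $U_{2\rho}$. Theorem \ref{crit}, applied to $\Delta_l$, gives
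$$\delta\big(\Theta(f_l(a_l)),\Theta(f_l(b_l))\big)\leq C\,d_{\Delta_l}(a_l,b_l)\leq C'\,d_\Delta(a_l,b_l),$$
where $C'$ depends only on $C$ and $\rho$. Summing over $l$, we find $\delta(\Theta(x),\Theta(y))\leq C'\ell$. Therefore
$$d_Y(x,y)\geq\min\big(\rho,\ \delta(G\pi(x),G\pi(y))/C'\big).$$
Since $\delta$ is bounded, this is the required inequality. Finally, $\iota$ induces a continuous bijection from the compact space $P/G$ onto the image of $V$, which is a homeomorphism.
\end{proof}

\section{Threefolds}
We apply the construction to a rotation of the projective line.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $\lambda$ be a solution of
$$\lambda+\lambda^{-1}=1-\sqrt2,$$
and choose $\tau\in\operatorname{Gal}(\overline{\bQ}/\bQ)$ with $\tau(\sqrt2)=-\sqrt2$. Since $|1-\sqrt2|<2<1+\sqrt2$, we have $|\lambda|=1$ and $|\tau(\lambda)|\neq1$. In particular $\lambda$ is not a root of unity.

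Take $P=\bP^1$, $k=1$ and $\sigma_1(z)=\lambda z$. All the operations of Section \ref{sec3} are algebraic, and each general choice is a choice in a non-empty Zariski open set. So $Y$, $V$ and $\pi$ can be constructed over $\overline{\bQ}$. The closure $G$ of the group generated by $\sigma_1$ is the group of rotations, whose orbits are the level sets of $|z|$. The proof of Theorem \ref{real} gives (1).

The triple $(Y^\tau,V^\tau,\pi^\tau)$ results from the same construction applied to $z\mapsto\tau(\lambda)z$. Every orbit of this automorphism in $\bC^*$ accumulates at $0$ and at $\infty$. So the continuous invariant map $\iota$ of Proposition \ref{vanish} is constant. This gives (2).

Let $x\in V$ with $|\pi(x)|=1$. If the class of $x$ were analytic, the image under $\pi$ of its intersection with $V$ would be analytic in $\bP^1$. But this image is the unit circle. For the last assertion of the corollary, take algebraic points $x,y\in V$ with $\pi(x)=1$ and $\pi(y)=2$.
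\end{proof}

\begin{remark}
Corollary \ref{cor} also holds among canonically polarized manifolds. A general sufficiently ample hypersurface $X\subset Y\times\bP^4$ containing $Y\times\{\mathrm{pt}\}$ is smooth and has ample canonical bundle. It retracts holomorphically onto $Y$, so $d_X$ restricts to $d_Y$. The same is true after conjugation.
\end{remark}

We turn to Theorem \ref{ent}. Green observed that removing points from a surface can destroy its entire curves without changing its pseudo-distance (see \cite[Ch.~3]{kob} and \cite{CO}). We obtain the same effect on a compact threefold by using a genus one fibration with an isolated multiple fiber.

\begin{proof}[Proof of Theorem \ref{ent}]
Let $X\subset\bP^3$ be the cone over a smooth plane cubic. Form $X\times_{\bP^2}H^2$ as in Section \ref{sec3}, with $H^2\to\bP^2$ in general position. This surface is hyperbolic, \'etale over $X$ above the vertex, and smooth elsewhere. Blow up the singular points of one of its components. We get a smooth projective surface $T$ in which every non-constant entire curve lies in one of finitely many disjoint elliptic curves $E=E_1,\dots,E_l$.

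Fix $p\in E$. Choose sections $a,b,c$ of a sufficiently ample line bundle on $T$ whose restrictions to $E$ vanish at $p$ to order $0,1,2$ respectively, and no two of which vanish on a common curve. Let $\Sigma\subset T$ be the finite set where at least two of them vanish. Let $Y$ be a resolution of
$$\{ax^3+by^3+cz^3=0\}\subset T\times\bP^2$$
which is an isomorphism over the smooth locus. Over $T^\circ:=\{abc\neq0\}$, the fibers of $Y\to T$ are smooth curves of genus one. Let $V$ be the closure of the part of $Y$ above $E\cap T^\circ$.

We first determine the entire curves above $E$. Let $\psi:\bC\to E$ be a non-constant map which lifts to $Y$, and let $e$ be its multiplicity at a point above $p$. The non-zero terms among $ax^3$, $by^3$, $cz^3$ have orders congruent to $0$, $e$, $2e$ modulo $3$. Since their sum is zero, two of these orders are equal, so $3$ divides $e$. Hence $\psi$ lifts to the universal cover of the orbifold $(E,\frac23p)$, which is a disc. This is impossible.

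It follows that the continuous map from $Y$ to the Hausdorff space obtained from $T$ by collapsing each of $E_2,\dots,E_l$ is constant on every entire curve. So points of $V$ above different points of $E$ are not related by $R_Y^{\mathrm{ent}}$.

Next we show that a holomorphic map $\psi$ from a neighborhood of $\overline{\Delta(R)}$ to $T\setminus\Sigma$, with $\psi(0)\in T^\circ$, lifts to $Y$ on $\Delta(R)$. The pull-back of the family of cubics has finitely many singular fibers over $\Delta(R)$, and each is a union of three distinct lines. It therefore has local sections everywhere. Choose them on an open covering in which each singular value belongs to only one open set. Their differences define a class in $H^1(\Delta(R),\mathcal J)$, where $\mathcal J$ is the sheaf of sections of the identity component of the Jacobian fibration. There is an exponential sequence \cite[Ch.~V]{BHPV}
$$0\to\mathcal L\to\cO\to\mathcal J\to0,$$
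where the sheaf of periods $\mathcal L$ is constructible and locally constant outside a finite set. On a disc, $H^1(\cO)=H^2(\mathcal L)=0$. So the class vanishes and there is a global section. It lifts to the resolution $Y$.

Now let $e_0,e_1\in E\cap T^\circ$. Choose an entire curve in $E$ taking these values at $0$ and $1$. Since $\Sigma$ has codimension two, on any closed disc this curve is a uniform limit of holomorphic maps to $T\setminus\Sigma$ (\cite{CO}, \cite[\S3.2]{kob}). We lift these maps to $Y$. The fibers of $Y$ over $e_0$ and $e_1$ have diameter zero, and $d_Y$ is continuous. So the distance between these two fibers is at most $d_{\Delta(R)}(0,1)$ for every $R>1$, and it vanishes. By continuity, $d_Y$ vanishes on all of $V$.
\end{proof}

\end{document}
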